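\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\na}{\nabla}
\newcommand{\avg}{\frac1n\sum_{i=1}^n}
\newcommand{\tO}{\widetilde O}
\newcommand{\Q}{\mathcal Q}

\title{Square-root acceleration for stochastic gradient Hamiltonian Monte Carlo in the finite-sum case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stochastic gradient version of Hamiltonian Monte Carlo is shown to sample from the density proportional to $\exp(-\frac1n\sum_i f_i)$ on $\R^d$, for smooth convex $f_i$ and condition number $\kappa$, with
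\[
\tO\big(n+\sqrt{n\kappa d}+\min(\kappa d,\sqrt\kappa\,d^{3/2})\big)
\]
evaluations of individual gradients. The start is cold and the dependence on the total variation accuracy is polylogarithmic. For $n\ge d^2$, this is the accelerated rate $n+\sqrt{n\kappa}$ of finite-sum optimization with $\kappa$ replaced by $\kappa d$. Earlier bounds are at least linear in $\kappa$, or pay $n$ evaluations at every step. The chain has no stochastic gradient bias, and the main estimate is an entropy contraction showing that subsampling preserves its ballistic speed. An extension to nonconvex components under a log-Sobolev inequality is also given.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the cost of sampling from
\begin{equation}\label{target}
\mu(dx)\propto e^{-U(x)}dx,\qquad U=\avg f_i,\qquad x\in\R^d,
\end{equation}
measured by the number of evaluations of a single gradient $\na f_i$. Posterior distributions given $n$ independent observations have this form. Stochastic gradient Hamiltonian Monte Carlo (HMC) is meant to combine two savings. Inertia should replace the condition number $\kappa$ by $\sqrt\kappa$, and subsampling should avoid paying $n$ evaluations per step. In optimization the two savings do combine. The function $U$ can be minimized with $\tO(n+\sqrt{n\kappa})$ evaluations~\cite{AZ,LLZ}, and this is optimal in high dimension~\cite{WS}. To our knowledge, no result of this kind was available for sampling.

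Our starting point is the work of Chak and Monmarch\'e~\cite{CM}, who prove Wasserstein contraction for generalized HMC with stochastic gradients, including in nonconvex cases. Their analysis meets two obstacles to an accelerated bound. First, their contraction holds at high friction, where the motion is diffusive. They point out that a rate of order $\sqrt m$, with $m$ the convexity constant, was then known only for Gaussian targets or in continuous time. Second, the gradient noise creates a bias, which has to be reduced by shrinking the stepsize. The obstacles are related: noise in the force must be dissipated by friction, and friction destroys inertia.

We overcome both by changing the way a stochastic gradient acts on the velocity. Suppose for now that $U$ is $1$-strongly convex with minimizer $\hat x$, and that $\na f_i$ is $L_i$-Lipschitz. Given $\beta\ge0$ and $\theta\ge1$, put
\begin{equation}\label{bdef}
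\begin{gathered}
g_i(x)=\na f_i(x)-\na f_i(\hat x),\qquad b_i(x)=\beta L_i+\theta|g_i(x)|,\\
S_i(x,v,w)=v\cdot g_i(x)+w\,b_i(x),\qquad w\in\R .
\end{gathered}
\end{equation}
Let $\gamma$ and $\gamma_1$ be the standard Gaussian laws on $\R^d$ and $\R$. One transition from $x\in\R^d$ consists of the following steps.
\begin{enumerate}
\item Draw a velocity $v\sim\gamma$ and a duration $\tau$ uniform on $[0,1]$.
\item Follow $\dot x=v$ during the time $\tau$. Meanwhile, for each $i$ and $w$, at rate $\frac1n(S_i)_+\,\gamma_1(dw)$, apply the kick
\begin{equation}\label{kick}
v\leftarrow v-\frac{2S_i(x,v,w)}{|g_i(x)|^2+b_i(x)^2}\,g_i(x).
\end{equation}
\item Return the final position.
\end{enumerate}
We denote this kernel by $P=P_{\beta,\theta}$. A kick uses a single component. For large $\theta$ the kicks are small and frequent, and their mean effect is close to the force $-\na U$. The kernel preserves $\mu$ exactly, without any accept/reject step on the trajectory.

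Our main contribution (Theorem~\ref{main}) is that, with a suitable schedule for $(\beta,\theta)$ and a suitable simulation of the kicks, this chain reaches $\mu$ from a cold start after $\tO(\Q)$ evaluations, where
\begin{equation}\label{Qdef}
\Q=\Q(n,\kappa,d)=n+\sqrt{n\kappa d}+\min\big(\kappa d,\sqrt\kappa\,d^{3/2}\big).
\end{equation}
Stochastic gradients are mainly used when $n$ is large compared with $d$, and for $n\ge d^2$ the last term can be dropped. The result relates to three lines of work.

\begin{itemize}
\item \emph{Samplers that use subsampling.} The closest result is due to Lee, Shen and Tian~\cite{LST}, who reach high accuracy with $\tO(n+\kappa\max(d,\sqrt{nd}))$ evaluations. For $n\ge d^2$, Theorem~\ref{main} replaces the factor $\kappa$ in their bound by $\sqrt\kappa$. Up to logarithms, our bound is never larger than theirs, since $\Q\le 3(n+\kappa d)$. The high-accuracy bounds for stochastic queries in~\cite{CCDR} are also at least linear in $\kappa$. The bounds for unadjusted schemes, with or without variance reduction~\cite{CM,CFMBJ,HHH,PW,ZXG}, are in addition polynomial in the inverse accuracy.

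\item \emph{Accelerated samplers that use the full gradient.} The rate $\sqrt m$ in continuous time was obtained in $L^2$ in~\cite{CLW} and in relative entropy in~\cite{Lu}; see~\cite{MSWW,MW} for randomized HMC. Standard splitting schemes do not inherit it from a cold start~\cite{BRa}, but several implementable samplers with a $\sqrt\kappa$ dependence are now known~\cite{BRb,CCLZa,LL}. The dependence on $d$ has also been greatly reduced~\cite{CCLZb,CCRZ,OpenAI}. Applied to~\eqref{target}, these methods cost $n$ evaluations per gradient. Even a method with $\sqrt\kappa$ steps and no dependence on $d$ would cost $n\sqrt\kappa$, which exceeds $\sqrt{n\kappa d}$ by the factor $\sqrt{n/d}$. For instance, when $\kappa=n\ge d^2$, such a method costs $n^{3/2}$, the method of~\cite{LST} costs $n^{3/2}\sqrt d$, and ours costs $n\sqrt d$.

\item \emph{Origin of the ingredients.} The kick~\eqref{kick} is a componentwise form of the Gaussian velocity jumps of Monmarch\'e, Rousset and Zitt~\cite{MRZ}. Exact subsampling with control variates in piecewise deterministic samplers goes back to~\cite{BFR,BVD}. Our simulation uses periodic passes over the data, as in~\cite{JZ}, and thinning on time windows, as in~\cite{LL}. The idea of pairing the velocity with a Brenier displacement is due to Lu~\cite{Lu}. The use of a space-time test function follows the spirit of~\cite{CLW,EL,LiLu}. What is new here is the control of the friction caused by subsampling, uniformly in $n$ and $\kappa$ (Lemma~\ref{error}), and a schedule under which the kicks can be located at the accelerated cost (Section~\ref{sec:cost}).
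\end{itemize}

Section~\ref{sec:results} states the results. Section~\ref{sec:kicks} collects the basic properties of the kicks, and Section~\ref{sec:entropy} proves the entropy contraction. Section~\ref{sec:cost} specifies the full algorithm and proves the complexity bound. Section~\ref{sec:nonconvex} treats nonconvex components.

\paragraph*{Notation.}
We write $\bar\mu=\mu\otimes\gamma$ and $H(x,v)=U(x)+|v|^2/2$. Relative entropy is denoted by $\Ent(\cdot|\cdot)$, and $\|\nu-\nu'\|_{\TV}=\sup_A|\nu(A)-\nu'(A)|$. The mass of a nonnegative measure $\sigma$ is $|\sigma|$, and inequalities between measures are meant setwise. The letter $C$ stands for universal constants that may change from line to line, and $\tO$ hides polylogarithmic factors. Algorithms use exact real arithmetic.

\section{Main results}\label{sec:results}

\paragraph*{Main assumption and complexity bound.}

\begin{assumption}\label{A1}
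Each $f_i:\R^d\to\R$ is convex and differentiable, with an $L_i$-Lipschitz gradient, and $U$ is $m$-strongly convex. The constants $L_i,m>0$ are known. We set $\kappa=\frac1{nm}\sum_{i=1}^nL_i\ge1$.
\end{assumption}

Only the average of the $L_i$ enters $\kappa$, and no higher regularity is required.

\begin{theorem}[Accelerated finite-sum sampling]\label{main}
Let Assumption~\ref{A1} hold. Let $x_0\in\R^d$, $\varepsilon\in(0,1/2]$ and $\ell=\log(2n\kappa d/\varepsilon)$. Started from $x_0$, the algorithm of Section~\ref{sec:cost} returns a point whose law is within $\varepsilon$ of $\mu$ in total variation. Its expected number of evaluations of individual gradients is at most
\[
C\ell^{5}\,\Q(n,\kappa,d)+C\big(n+\sqrt{n\kappa}\big)\log\Big(2+\frac{|\na U(x_0)|}{\sqrt m}\Big),
\]
with $\Q$ given by~\eqref{Qdef}.
\end{theorem}

The proof has three parts.
\begin{itemize}
\item The mean effect of the kicks of component $i$ is $-\frac1ng_i$, up to a relative error of order $1/\theta$. This error is the friction caused by subsampling. By convexity, it only needs to be compared with the potential energy, which is of order $d$. Hence $\theta$ of order $d$ is enough for ballistic motion, whatever $n$ and $\kappa$ (Theorem~\ref{contraction}).
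\item The expensive task is to find out which components kick. A pass over the data every $s$ units of time costs $n/s$ per unit time. Near equilibrium, $|g_i|$ changes by about $L_is$ between two passes, with no factor of $d$. This leads to about $\theta\kappa s$ rejected proposals per unit time. The best choice of $s$ gives the cost $\sqrt{n\kappa\theta}$.
\item Far from equilibrium, $|g_i|$ can change faster, but a smaller $\theta$ is then sufficient. The two effects cancel along our schedule, so the cold start costs only logarithmic factors.
\end{itemize}

We add some comments on the scope of Theorem~\ref{main}.
\begin{itemize}
\item When $n\ge\kappa d$, a polylogarithmic number of passes over the data is enough. This is optimal up to logarithms, because a component that is never evaluated may contain an arbitrary linear term. The bound of~\cite{LST} requires $n\ge\kappa^2d$ for the same conclusion.
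\item The algorithm uses no function values. It needs $\tO(d)$ arithmetic operations per evaluation and stores $O(n+d)$ numbers.
\item We do not reach the optimization rate $n+\sqrt{n\kappa}$, and we do not know whether the factor $\sqrt d$ or the last term of~\eqref{Qdef} is necessary. When $n$ is at most of order $d$, or when $\kappa/n$ exceeds a sufficiently large power of $d$, methods based on the full gradient can be preferable.
\end{itemize}

\paragraph*{Entropy contraction.}
The analysis is carried out after the following normalization, which is shown in Section~\ref{sec:proofmain} to involve no loss of generality.

\begin{assumption}\label{A2}
Assumption~\ref{A1} holds with $m=1$, and $f_i(0)=0$, $\na f_i(0)=0$ for all $i$. We take $\hat x=0$, so that $g_i=\na f_i$.
\end{assumption}

\begin{theorem}[Ballistic entropy contraction]\label{contraction}
There is a universal constant $c\in(0,1)$ with the following property. Let Assumption~\ref{A2} hold, and let $R\ge0$, $D\ge8(R+2d)$, $\theta\ge32\sqrt D$, $\beta\geq0$ and $\zeta>0$. Suppose that
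\[
\text{either\quad (a) }\ \theta\ge D/\zeta,\qquad\text{or\quad (b) }\ \beta\ge D/\zeta\ \text{ and }\ \zeta\le1 .
\]
Then every probability measure $\nu\le e^R\mu$ satisfies
\begin{equation}\label{contr}
\Ent(\nu P|\mu)\le(1-c)\,\Ent(\nu|\mu)+\zeta+\zeta^2+\kappa^2D^3e^{-D/16}.
\end{equation}
\end{theorem}

In the original units, a transition lasts at most $m^{-1/2}$, so~\eqref{contr} expresses a rate of order $\sqrt m$. Some additive term is to be expected, since uniform exponential entropy decay fails for related velocity jump samplers~\cite{MW}. It does not limit the final accuracy, because $P$ preserves $\mu$ exactly (see Lemma~\ref{boost}).

\paragraph*{Nonconvex components.}
We say that $\mu$ satisfies a log-Sobolev inequality with constant $\alpha>0$ if $\Ent(\nu|\mu)\le\frac1{2\alpha}\int|\na\log\frac{d\nu}{d\mu}|^2d\nu$ for all $\nu$ with a smooth density with respect to $\mu$.

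\begin{corollary}\label{nonconvex}
Let $f_i\in C^2(\R^d)$ satisfy $-KI\le\na^2f_i\le LI$ for all $i$, with $0\le K\le L$. Let $\mu$ satisfy a log-Sobolev inequality with constant $\alpha$, and let $K,L,\alpha$ be known. Given one sample from a law $\nu_0$ and a bound $\Ent(\nu_0|\mu)\le E_0$, one can sample from $\mu$ within $\varepsilon$ in total variation using
\[
\tO\Big(\frac{K+\alpha}{\alpha}\;\Q\Big(n,\,2+\frac L{K+\alpha},\,d\Big)\Big)
\]
evaluations in expectation. The hidden factors are polylogarithmic in $n$, $d$, $L/\alpha$, $E_0$ and $1/\varepsilon$.
\end{corollary}

For $n\ge d^2$, the bound is $\tO\big(n(1+K/\alpha)+\sqrt{ndL(K+\alpha)}/\alpha\big)$. It has the same form as the accelerated bound for minimizing nearly convex finite sums~\cite{LY}, and its gain comes from the regime $K\ll L$. The corollary covers the potentials of~\cite{CM}, which are strongly convex outside a ball, since these satisfy a log-Sobolev inequality~\cite{MCJFJ}. For them, $1/\alpha$ may be exponentially large in the squared radius of the ball.

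\section{Stochastic gradient kicks}\label{sec:kicks}

Assumption~\ref{A2} is in force from here to the end of Section~\ref{sec:thinning}. It implies
\begin{equation}\label{basic}
f_i\ge0,\qquad|\na f_i|^2\le2L_if_i,\qquad|\na f_i(x)|\le L_i|x|,\qquad\frac{|x|^2}2\le U(x)\le\frac{\kappa|x|^2}2 .
\end{equation}
Let $Z_t=(X_t,V_t)$ be the process of step~2 in Section~\ref{sec:intro}. Its total jump rate is
\[
\lambda(x,v)=\avg\int S_i(x,v,w)_+\,\gamma_1(dw).
\]

\subsection{Invariance and tails}

\begin{lemma}\label{invariance}
For $\bar\mu$-almost every initial point, $(Z_t)$ has finitely many jumps on bounded time intervals. The process preserves $\bar\mu$, and hence $\mu P=\mu$.
\end{lemma}

\begin{proof}
For $\varphi\ge0$, write $\varphi^\flat(x,v)=\varphi(x,-v)$. Call a nonnegative kernel $N$ \emph{skew} if
\[
\bar\mu(\varphi\,N\psi)=\bar\mu(\psi^\flat\,N\varphi^\flat)\qquad\text{for all }\varphi,\psi\ge0 .
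\]

Consider first the killed free flight
\[
F_t\psi(x,v)=e^{-\int_0^t\lambda(x+rv,v)dr}\,\psi(x+tv,v).
\]
Since $\gamma_1$ is symmetric, $\lambda(x,v)-\lambda(x,-v)=v\cdot\na U(x)$. Therefore
\[
U(x)+\int_0^t\lambda(x+rv,v)\,dr=U(x+tv)+\int_0^t\lambda(x+rv,-v)\,dr .
\]
The change of variables $(x,v)\mapsto(x+tv,-v)$ then shows that $F_t$ is skew.

Consider next the jump kernel $J\psi(x,v)=\avg\int (S_i)_+\psi(x,v')\gamma_1(dw)$, where $v'$ is the outcome of~\eqref{kick}. For fixed $x$ and $i$, the vector $v'$ is the first component of the reflection $(v',w')$ of $(v,w)$ in the hyperplane of $\R^{d+1}$ orthogonal to $(g_i,b_i)$. The map $(v,w)\mapsto(-v',-w')$ is an orthogonal involution that leaves $S_i$ unchanged. This change of variables shows that $J$ is skew.

The transition kernel of the process killed at the accumulation time of its jumps is
\[
\bar P_t=\sum_{k\ge0}\int_{t_0+\dots+t_k=t}F_{t_0}JF_{t_1}\cdots JF_{t_k}.
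\]
Each integral is unchanged when the order of the factors is reversed, so $\bar P_t$ is skew. Taking $\varphi=1$ gives $\bar\mu\bar P_t\le\bar\mu$. Under $\bar\mu$, the expected number of jumps before time $t$ is thus at most $t\bar\mu(\lambda)<\infty$. So the jumps do not accumulate, and $\bar\mu\bar P_t$ is a probability measure. It must then equal $\bar\mu$.
\end{proof}

In particular, if $X_0$ has law $\nu\le e^R\mu$ and $V_0\sim\gamma$ is independent of $X_0$, then the law of $Z_t$ is at most $e^R\bar\mu$ for all $t$.

\begin{lemma}\label{tails}
If the law of $Z$ is at most $e^R\bar\mu$ and $D\ge8(R+2d)$, then
\[
\PP\big(H(Z)>D/2\big)\le e^{-D/8}\qquad\text{and}\qquad\E\big[(1+H(Z))^6\big]\le CD^6 .
\]
\end{lemma}

\begin{proof}
Convexity and $U(0)=0$ give $U(x)/2\ge U(x/2)$, so $\mu(e^{U/2})\le2^d$. Moreover $\gamma(e^{|v|^2/4})=2^{d/2}$. Hence $\E e^{H(Z)/2}\le e^{R+2d}\le e^{D/8}$, and $\PP(H(Z)>D/4+t)\le e^{-t/2}$ for all $t\geq0$. Both claims follow.
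\end{proof}

\subsection{The mean force}

Where $g_i(x)\ne0$, put $r_i=|g_i|/b_i\le1/\theta$ and $e_i=g_i/|g_i|$. Where $g_i(x)=0$, component $i$ does not change the velocity. There we put $r_i=0$ and let $e_i$ be any fixed unit vector.

\begin{lemma}\label{force}
With $v'$ the outcome of~\eqref{kick}, we have
\[
\int(v'-v)\,(S_i)_+\,\gamma_1(dw)=-\big(1+\varrho_i(x,v)\big)\na f_i(x),
\]
where $|\varrho_i|\le2(1+|v|)^2$. If moreover $|v|^2\le D$ for some $D\ge1$, and $\theta\ge32\sqrt D$, then
\begin{equation}\label{rho}
|\varrho_i|\le3r_i\,(1+|v\cdot e_i|)\le\tfrac14 .
\end{equation}
\end{lemma}

\begin{proof}
If $g_i(x)=0$, take $\varrho_i=0$. Otherwise let $a=v\cdot g_i$, so that $S_i=a+wb_i$. The identity holds with
\[
1+\varrho_i=\frac{2\int(S_i)_+^2\,d\gamma_1}{|g_i|^2+b_i^2}=\frac{a^2+b_i^2+\int S_i|S_i|\,d\gamma_1}{|g_i|^2+b_i^2}.
\]
As a function of $a$, the last integral vanishes at $0$ and has derivative $2\int|S_i|d\gamma_1\le2|a|+2b_i$. Its modulus is therefore at most $a^2+2|a|b_i$. Since $a/b_i=r_i\,v\cdot e_i$, we obtain
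\[
|\varrho_i|\le2r_i^2(v\cdot e_i)^2+2r_i|v\cdot e_i|+r_i^2 .
\]
The first bound follows from $r_i\le1$. For~\eqref{rho}, note that $r_i$ and $r_i|v\cdot e_i|$ are both at most $1/32$.
\end{proof}

\section{Entropy contraction}\label{sec:entropy}

In this section we prove Theorem~\ref{contraction}. Start $(Z_t)$ from $\nu\otimes\gamma$ and let $\nu_t$ be the law of $X_t$, so that $\nu P=\int_0^1\nu_t\,dt$. Define
\[
E=\Ent(\nu|\mu),\qquad\mathcal D=E-\Ent(\nu P|\mu),\qquad k_t=\Ent\big(\mathrm{Law}(V_t\,|\,X_t)\,\big|\,\gamma\big).
\]
Note that $k_t$ is a function of $X_t$. By Lemma~\ref{invariance}, data processing and the chain rule, $\Ent(\nu_t|\mu)+\E k_t\le E$. Integrating in $t$ and using the convexity of the entropy gives
\begin{equation}\label{budget}
\int_0^1\E k_t\,dt\le\mathcal D .
\end{equation}
Our goal is to bound $E$ in terms of $\mathcal D$. The next lemma will be applied conditionally on $X_t$.

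\begin{lemma}\label{gauss}
Let the law of $V$ have entropy $k<\infty$ relative to $\gamma$. For every unit vector $e$ and every symmetric positive definite matrix $M$,
\[
|\E V|^2\le2k,\qquad\E\big[1+|V\cdot e|\big]\le3\sqrt{1+k},\qquad\E\big[V^{\!\top}(I-M)V\big]\le4k-\log\det M .
\]
\end{lemma}

\begin{proof}
We use $\E\varphi(V)\le k+\log\gamma(e^\varphi)$. Linear functions $\varphi$ give the first bound. The choice $\varphi(v)=(v\cdot e)^2/4$ gives $\E(V\cdot e)^2\le4k+2$, which implies the second. For the third, take $\varphi(v)=v^{\!\top}(I-M)v/4$ and note that
\[
\gamma(e^\varphi)=\det\Big(\frac{I+M}2\Big)^{-1/2}\le(\det M)^{-1/4}.\qedhere
\]
\end{proof}

\subsection{A test function}

Fix $\eta\in(0,1)$. By the variational formula for the entropy, there is a function $h$, equal to a constant plus a smooth compactly supported function, such that $\tilde\nu=e^h\mu$ is a probability measure and
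\begin{equation}\label{hdef}
\Ent(\nu P|\tilde\nu)=\Ent(\nu P|\mu)-\nu P(h)\le\eta .
\end{equation}
Let $T$ be the Brenier map from $\tilde\nu$ to $\mu$. We use two classical facts about it.

The first is Caffarelli's theorem~\cite{Caf}, in the form given in~\cite{CFJ}. Let $W_1,W_2\in C^{1,1}_{\mathrm{loc}}(\R^d)$ satisfy $\na^2W_1\le A_1I$ and $\na^2W_2\ge A_2I$ almost everywhere, with $A_1,A_2>0$. Then the Brenier map from the probability density $e^{-W_1}$ to the probability density $e^{-W_2}$ is $\sqrt{A_1/A_2}$-Lipschitz. In particular $T$ is Lipschitz. Its Lipschitz constant will only be used to ensure integrability.

The second is the Monge--Amp\`ere equation~\cite{McC}. Almost everywhere, $\na T$ is symmetric positive definite and $e^{h-U}=e^{-U\circ T}\det\na T$.

Define
\[
u(x)=x-T(x),\qquad B(x)=U(T(x))-U(x)+\na U(x)\cdot u(x).
\]
Strong convexity and the Monge--Amp\`ere equation give, respectively,
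\begin{equation}\label{MA}
B\ge\tfrac12|u|^2\qquad\text{and}\qquad\na U\cdot u+\log\det\na T=h+B\quad\text{a.e.}
\end{equation}

Let $\chi(t)=\sin^2(\pi t)$. Then $\chi(0)=\chi(1)=0$, $\int_0^1\chi=1/2$ and $\chi'^2\le4\pi^2\chi$. Apply Dynkin's formula to $\chi(t)\,V_t\cdot u(X_t)$ on $[0,1]$. By Lemma~\ref{force},
\begin{equation}\label{dynkin}
\int_0^1\chi\,\E\big[\na U\cdot u-V_t^{\!\top}(I-\na T)V_t\big]dt=\int_0^1\chi'\,\E[V_t\cdot u]\,dt-\int_0^1\chi\,\E[\mathcal E]\,dt,
\end{equation}
where all functions are evaluated at $Z_t$, and
\[
\mathcal E(x,v)=\avg\varrho_i(x,v)\,\na f_i(x)\cdot u(x).
\]
The formula is justified as follows. The map $t\mapsto u(X_t)$ is locally Lipschitz. Each $X_t$ has a density, so by Fubini's theorem the derivative of this map is almost surely $(I-\na T(X_t))V_t$ for almost every $t$. The jump rates and jump sizes have polynomial growth and the law of $Z_t$ is at most $e^R\bar\mu$, so every term is integrable.

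By the last bound of Lemma~\ref{gauss}, together with~\eqref{MA} and~\eqref{budget}, the left side of~\eqref{dynkin} is at least
\[
\int_0^1\chi\,\E[h+B]\,dt-4\mathcal D .
\]
Since $\mu(e^h)=1$, we have $\nu_t(h)\le\Ent(\nu_t|\mu)\le E$. Using $0\le\chi\le1$ and~\eqref{hdef}, we deduce
\[
\int_0^1\chi\,\nu_t(h)\,dt=\frac E2-\int_0^1\chi\,\big(E-\nu_t(h)\big)dt\ge\frac E2-\big(E-\nu P(h)\big)\ge\frac E2-\mathcal D-\eta .
\]
On the right side of~\eqref{dynkin}, the first bound of Lemma~\ref{gauss} gives
\[
\chi'\,\E[V_t\cdot u\,|\,X_t]\le2\pi\sqrt\chi\,|u|\sqrt{2k_t}\le\tfrac18\chi|u|^2+16\pi^2k_t\le\tfrac14\chi B+16\pi^2k_t .
\]
Collecting these estimates, we arrive at
\begin{equation}\label{almost}
\frac E2+\frac34\int_0^1\chi\,\E[B]\,dt\le C\mathcal D+\eta+\int_0^1\chi\,\E|\mathcal E|\,dt .
\end{equation}

\subsection{The friction caused by subsampling}

Bounding $|\na f_i\cdot u|$ by $|\na f_i||u|$ in $\mathcal E$ would force $\theta$ to grow like $\sqrt\kappa$. Convexity gives a bound that does not involve the $L_i$. Put
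\[
B_i(x)=f_i(T(x))-f_i(x)+\na f_i(x)\cdot u(x).
\]
Then $B_i\ge0$ and $\avg B_i=B$. Since $f_i\ge0$, it follows that
\begin{equation}\label{key}
|\na f_i(x)\cdot u(x)|\le f_i(x)+f_i(T(x))+B_i(x).
\end{equation}

\begin{lemma}\label{error}
Under the conditions of Theorem~\ref{contraction},
\[
\int_0^1\chi\,\E|\mathcal E|\,dt\le\frac12\int_0^1\chi\,\E[B]\,dt+C(\mathcal D+\zeta+\zeta^2)+C\kappa^2D^3\big(e^{-D/8}+\sqrt\eta\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $G_t$ be the event that $H(Z_t)\le D/2$ and $U(T(X_t))\le D$. On $G_t$ we have $|V_t|^2\le D$, so~\eqref{rho} applies. Moreover, $G_t$ is contained in the event
\[
G_t'=\{U(X_t)\le D,\ U(T(X_t))\le D\},
\]
which depends only on $X_t$.

In case (a), combine~\eqref{key} with~\eqref{rho} and $r_i\le1/\theta$. On $G_t$, this gives
\[
|\mathcal E|\le\frac B4+\frac3\theta\,\mathbf 1_{G_t'}\,\avg\big(f_i+f_i\circ T\big)\big(1+|V_t\cdot e_i|\big).
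\]
The weights $f_i+f_i\circ T$ and the vectors $e_i$ depend only on $X_t$. On $G_t'$, the average of the weights is at most $2D$. By Lemma~\ref{gauss} and $D/\theta\le\zeta$,
\[
\E\big[\mathbf 1_{G_t}|\mathcal E|\,\big|\,X_t\big]\le\frac B4+18\zeta\sqrt{1+k_t}\le\frac B4+C(k_t+\zeta+\zeta^2).
\]

In case (b), use instead $r_i|\na f_i|\le|\na f_i|^2/(\beta L_i)\le2f_i/\beta$. On $G_t$, this gives
\[
|\mathcal E|\le\frac{6|u|}\beta\,\mathbf 1_{G_t'}\,\avg f_i\,\big(1+|V_t\cdot e_i|\big).
\]
By Lemma~\ref{gauss} and $D/\beta\le\zeta\le1$,
\[
\E\big[\mathbf 1_{G_t}|\mathcal E|\,\big|\,X_t\big]\le18\zeta|u|\sqrt{1+k_t}\le\frac{|u|^2}8+C\zeta^2(1+k_t)\le\frac B4+C(k_t+\zeta^2).
\]

It remains to treat the complement of $G_t$. In both cases, Lemma~\ref{force} and~\eqref{basic} give the pointwise bound
\[
|\mathcal E|\le2\kappa(1+|v|)^2|x||u|\le\frac B4+C\kappa^2(1+H)^3 .
\]
The map $T$ sends $\tilde\nu$ to $\mu$, and $\|\nu P-\tilde\nu\|_{\TV}\le\sqrt\eta$ by~\eqref{hdef} and Pinsker's inequality. Hence Lemma~\ref{tails}, applied to $Z_t$ and to $\bar\mu$, yields
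\[
\int_0^1\PP(G_t^c)\,dt\le e^{-D/8}+\nu P(U\circ T>D)\le2e^{-D/8}+\sqrt\eta .
\]
By the Cauchy--Schwarz inequality and the moment bound of Lemma~\ref{tails},
\[
\int_0^1\E\big[\mathbf 1_{G_t^c}(1+H)^3\big]dt\le CD^3\big(e^{-D/8}+\sqrt\eta\big)^{1/2}.
\]
Adding the contributions of $G_t$ and $G_t^c$ and using~\eqref{budget} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{contraction}]
Insert Lemma~\ref{error} into~\eqref{almost}. The integral of $\chi\,\E[B]$ is finite and nonnegative, and its coefficient is larger on the left, so it can be dropped. The remaining terms do not depend on $T$. Letting $\eta\to0$, we find a universal $C_0>1$ such that
\[
E\le C_0\big(\mathcal D+\zeta+\zeta^2+\kappa^2D^3e^{-D/16}\big).
\]
Since $\Ent(\nu P|\mu)=E-\mathcal D$, this is~\eqref{contr} with $c=1/C_0$.
\end{proof}

\section{Global convergence and cost}\label{sec:cost}

\subsection{From entropy to domination}

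The simulation of the kicks will require tail bounds that are stronger than those implied by an entropy bound. They follow from the exact invariance of $\mu$, and so does high accuracy.

\begin{lemma}\label{boost}
Let $\Pi$ be a Markov kernel that preserves $\mu$, and let $M\ge1$, $\delta\in(0,1)$ and $F\ge0$. Suppose that $\Ent(\nu'\Pi|\mu)\le F$ for every probability measure $\nu'\le M\delta^{-1}\mu$. Let $\nu\le M\mu$ be a probability measure and let $k\ge\log_2(1/\delta)$ be an integer. Then
\begin{enumerate}
\item[(i)] $\nu\Pi^k\le2e^{2F+1}\mu+\sigma$ for a nonnegative measure $\sigma$ with $|\sigma|\le\delta$;
\item[(ii)] if $F\le1/8$, then $\|\nu\Pi^k-\mu\|_{\TV}\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\nu'$ be as in the hypothesis and let $p$ be the density of $\nu'\Pi$ with respect to $\mu$. Then $\mu(p\log_+p)\le F+1/2$, so $\nu'\Pi(p>e^{2F+1})\le1/2$. Thus $\nu'\Pi$ is the sum of a measure bounded by $e^{2F+1}\mu$ and a measure of mass at most $1/2$.

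We show by induction that $\nu\Pi^j=\pi_j+\sigma_j$, for nonnegative measures satisfying
\[
\pi_j\le e^{2F+1}(2-2^{1-j})\mu,\qquad|\sigma_j|\le\max(2^{-j},\delta).
\]
Start with $\pi_0=0$ and $\sigma_0=\nu$. If $|\sigma_j|\le\delta$, apply $\Pi$ to both terms. Otherwise $\delta<|\sigma_j|\le2^{-j}$. Since $\sigma_j\le\nu\Pi^j\le M\mu$, the splitting above applies to $\nu'=\sigma_j/|\sigma_j|$. Multiply its two parts by $|\sigma_j|$, add the first to $\pi_j\Pi$, and call the second $\sigma_{j+1}$.

(ii) Let $t=\|\nu\Pi^j-\mu\|_{\TV}$ and suppose that $t>\delta$. Write $\nu\Pi^j-\mu=t(\nu_+-\nu_-)$ with probability measures $\nu_\pm\le M\delta^{-1}\mu$. Pinsker's inequality gives $\|\nu_\pm\Pi-\mu\|_{\TV}\le1/4$, so $\|\nu\Pi^{j+1}-\mu\|_{\TV}\le t/2$. The distance never increases, and the claim follows.
\end{proof}

\subsection{The schedule}\label{sec:schedule}

Let $\ell$ be as in Theorem~\ref{main}, so that $\ell>1$. Let $c$ be the constant of Theorem~\ref{contraction} and put $c_1=c/48$. Let $A$ be a sufficiently large universal constant. Let $D$ be the smallest power of two with $D\ge A^2d\ell$, and define
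\[
\delta=e^{-A\ell},\qquad N=\lceil c^{-1}\log(24D)\rceil,\qquad k_0=\lceil\log_2(1/\delta)\rceil .
\]
The chain starts from $\nu_0=\mathcal N(0,\kappa^{-1}I)$ and runs through phases $j=0,\dots,j^*$, where $j^*=\log_2D$. Put $R_j=2^{-j}D$. Phase $j$ consists of $k_0N$ transitions of $P_{\beta,\theta}$, with
\begin{equation}\label{schedule}
(\beta,\theta)=\Big(0,\ \frac{D}{c_1\sqrt{R_j}}\Big)\ \text{ if }\kappa\ge d,\qquad(\beta,\theta)=\Big(\frac D{c_1},\ \frac{\sqrt D}{c_1}\Big)\ \text{ if }\kappa<d .
\end{equation}
The total number of transitions is $N_{\rm tot}=(j^*+1)k_0N\le CA(\log A)^2\ell^3$.

By~\eqref{basic}, $\nu_0\le\kappa^{d/2}\mu$, and this bound persists along the chain. Put $R=\log(\kappa^{d/2}/\delta)$. For $A$ large enough, we have
\begin{equation}\label{large}
D\ge8(R+2d),\qquad\kappa^2D^3e^{-D/16}\le\delta\le\frac c{24},\qquad(4N_{\rm tot}+1)\delta\le\frac\varepsilon2 .
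\end{equation}

\begin{prop}\label{ideal}
At the start of each transition of phase $j$, the law of the chain is at most $e^{R_j+2}\mu+\sigma$, where $|\sigma|\le\delta$. At the end of phase $j^*$, it is within $\delta$ of $\mu$ in total variation.
\end{prop}

\begin{proof}
In both cases of~\eqref{schedule}, $\theta\ge\sqrt D/c_1\ge32\sqrt D$. If $\kappa\ge d$, condition (a) of Theorem~\ref{contraction} holds with $\zeta=c_1\sqrt{R_j}$. If $\kappa<d$, condition (b) holds with $\zeta=c_1$. Since $R_j\ge1$, we have $\zeta+\zeta^2\le2c_1R_j$ in both cases.

Let $\nu'\le e^R\mu$ be a probability measure. This bound is preserved by $P$ and implies $\Ent(\nu'|\mu)\le R\le D$. Iterating~\eqref{contr} and using~\eqref{large}, we get
\[
\Ent(\nu'P^N|\mu)\le e^{-cN}D+\frac{2c_1R_j+\delta}c\le\frac1{24}+\frac{R_j}{24}+\frac1{24}\le\frac{R_j}8 .
\]
So Lemma~\ref{boost} applies with $\Pi=P^N$, $M=\kappa^{d/2}$ and $F=R_j/8$.

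The first claim holds in phase $0$, because $\kappa^{d/2}\le e^D$. By Lemma~\ref{boost}(i), the law at the end of phase $j$ is at most $2e^{1+R_j/4}\mu+\sigma\le e^{R_{j+1}+2}\mu+\sigma$. A bound of this form is preserved by every later transition, which proves the first claim. The second follows from Lemma~\ref{boost}(ii), since $R_{j^*}=1$.
\end{proof}

\subsection{Locating the kicks}\label{sec:thinning}

We now describe how a transition of phase $j$ is simulated. Define
\[
q=2\sqrt{R_j+2A\ell},\qquad s=\frac1{\big\lceil\sqrt{\kappa\theta q/n}\,\big\rceil}.
\]
The schedule was chosen so that, in every phase and in both cases of~\eqref{schedule},
\begin{equation}\label{balance}
\theta q\le CD\sqrt{A\ell}.
\end{equation}
Split $[0,1]$ into windows of length $s$. On each window, until time $\tau$ is reached, proceed as follows.
\begin{enumerate}
\item At the start of the window, compute $a_i=|\na f_i(X)|$ for all $i$. If $\avg a_i>\sqrt{\kappa D}$, stop the whole algorithm and return $0$.
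\item Put $\bar b_i=\beta L_i+\theta(a_i+L_iqs)$. Generate proposals $(t,i,w)$ in the window from a Poisson process with intensity $\frac1n\bar b_i(1+|w|)\,dt\,\gamma_1(dw)$.
\item At each proposal, evaluate $\na f_i(X_t)$ and apply the kick~\eqref{kick} with probability $\min\big(1,\,(S_i)_+/(\bar b_i(1+|w|))\big)$.
\end{enumerate}
The values $a_i$ only decide where to look for kicks. They do not enter the kicks themselves, which is why the invariance of $\mu$ is unaffected.

\begin{prop}\label{thinning}
For $A$ large enough, the simulated chain can be coupled with the chain of Section~\ref{sec:schedule} so that they coincide with probability at least $1-4N_{\rm tot}\delta$. Each simulated transition uses at most $C\ell^{3/2}\Q(n,\kappa,d)$ evaluations in expectation.
\end{prop}

\begin{proof}
\emph{Coupling.} For each transition, use the same initial velocity, the same $\tau$, and the same Poisson measure of points $(t,i,w,y)$ with $y>0$ and intensity $\frac1n\,dt\,\gamma_1(dw)\,dy$. The exact process kicks at the points with $y\le S_i$. The simulated process kicks at the points with $y\le\min(S_i,\bar b_i(1+|w|))$. Consider the following events for the exact process, run on all of $[0,1]$:
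\begin{enumerate}
\item[(F1)] $H(Z_t)>D/2$ at the start of some window;
\item[(F2)] a kick occurs at a time $t$ with $|V_{t-}|^2>D$;
\item[(F3)] for some $i$, the quantity $|\na f_i(X_t)|$ exceeds its value at the start of the current window by more than $L_iqs$.
\end{enumerate}
Suppose that the two transitions start from the same point and that none of these events occurs. By~\eqref{basic} and the Cauchy--Schwarz inequality, $\avg a_i\le\sqrt{2\kappa U}\le\sqrt{\kappa D}$, so the algorithm does not stop. At each kick of the exact process, $|V_{t-}|\le\theta$ and $|\na f_i|\le a_i+L_iqs$. Hence
\[
S_i\le\theta|\na f_i|+|w|b_i\le\bar b_i(1+|w|),
\]
and the two transitions coincide. It remains to bound the probabilities of the three events along the exact chain. Note that, by~\eqref{balance}, $ns^{-1}\le CA^2e^{3\ell}$.

By Lemma~\ref{tails}, (F1) has probability at most $s^{-1}e^{-D/8}$.

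For (F2), the bounds $\beta,\theta\le CD$ and~\eqref{basic} give
\[
\lambda(x,v)\le\kappa\big(\beta+(|v|+\theta)|x|\big)\le C\kappa D(1+H).
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{tails}, the probability of (F2) is at most
\[
\int_0^1\E\big[\lambda(Z_t)\mathbf 1_{|V_t|^2>D}\big]dt\le C\kappa D^2e^{-D/16}.
\]

For (F3), suppose first that the process is stationary. The function $\varphi=|\na f_i|/L_i$ is $1$-Lipschitz. As in the justification of~\eqref{dynkin}, the variation of $\varphi(X_t)$ over a window $\mathcal W$ is almost surely equal to $s\,\Xi$, where
\[
\Xi=\frac1s\int_{\mathcal W}|\na\varphi(X_t)\cdot V_t|\,dt .
\]
Given $X_t$, the variable $\na\varphi(X_t)\cdot V_t$ is a centred Gaussian with variance at most $1$. Jensen's inequality gives $\E e^{\Xi^2/4}\le\sqrt2$, so $\PP(\Xi>q)\le\sqrt2e^{-q^2/4}$. Take a union bound over the components and the windows, and then use the first claim of Proposition~\ref{ideal}. Along the chain, (F3) has probability at most
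\[
\delta+e^{R_j+2}\,ns^{-1}\sqrt2\,e^{-q^2/4}=\delta+\sqrt2\,e^2\,ns^{-1}\delta^2 .
\]
For $A$ large enough, the three probabilities are at most $\delta$, $\delta$ and $2\delta$. A union bound over the transitions proves the first claim. We now fix $A$.

\emph{Cost.} The passes use at most $n/s\le n+\sqrt{n\kappa\theta q}$ evaluations. As long as the algorithm has not stopped, proposals arrive at a rate of at most
\[
2\,\avg\bar b_i\le2\big(\beta\kappa+\theta\sqrt{\kappa D}+\theta\kappa qs\big).
\]
Here $\theta\kappa qs\le\sqrt{n\kappa\theta q}$. By~\eqref{schedule}, $\beta\kappa+\theta\sqrt{\kappa D}$ is at most $C\sqrt\kappa D^{3/2}$ if $\kappa\ge d$, and at most $C\kappa D$ if $\kappa<d$. The claim follows from~\eqref{balance} and $D\le Cd\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec:proofmain}

Rescale $x$ so that $m=1$. The algorithm begins by computing a reference point. We use the following consequence of~\cite[Theorem~2]{LLZ}. Under Assumption~\ref{A1} with $m=1$, and for any $\eta>0$, the accelerated variance-reduced gradient method returns $\hat x$ with $\E[U(\hat x)-\min U]\le\eta$ after at most
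\[
C\big(n+\sqrt{n\kappa}\big)\log\big(2n+\kappa|\na U(x_0)|^2/\eta\big)
\]
evaluations. Take $\eta=\varepsilon^2/(8\kappa)$. Then $\E|\na U(\hat x)|^2\le2\kappa\eta=\varepsilon^2/4$, and the cost of this step is within the stated bound.

Let $\hat\mu$ be the probability measure with density proportional to $e^{-U(x)+\na U(\hat x)\cdot x}$. Being $1$-strongly log-concave, $\mu$ satisfies a log-Sobolev inequality with constant $1$. So $\Ent(\hat\mu|\mu)\le|\na U(\hat x)|^2/2$, and Pinsker's inequality gives
\[
\E\|\hat\mu-\mu\|_{\TV}\le\tfrac12\E|\na U(\hat x)|\le\varepsilon/4 .
\]

Conditionally on $\hat x$, the functions
\[
x\mapsto f_i(\hat x+x)-f_i(\hat x)-\na f_i(\hat x)\cdot x
\]
satisfy Assumption~\ref{A2}, and their target measure is $\hat\mu$ translated by $-\hat x$. Each of their gradients costs two evaluations. Run the schedule of Section~\ref{sec:schedule} for these functions, with the simulation of Section~\ref{sec:thinning}, and add $\hat x$ to the result.

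By Propositions~\ref{ideal} and~\ref{thinning} and by~\eqref{large}, the total variation error is at most
\[
\varepsilon/4+(4N_{\rm tot}+1)\delta\le\varepsilon .
\]
The expected cost of the transitions is at most $CN_{\rm tot}\ell^{3/2}\Q\le C\ell^5\Q$. \qed

\section{Consequences for nonconvex targets}\label{sec:nonconvex}

\begin{proof}[Proof of Corollary~\ref{nonconvex}]
Put $\Lambda=2K+\alpha$. We use the proximal sampler of~\cite{LST}. From $X_k$, it draws $Y_k\sim\mathcal N(X_k,\Lambda^{-1}I)$, and then draws $X_{k+1}$ from the density proportional to
\begin{equation}\label{rgo}
x\mapsto\exp\Big(-\avg\Big[f_i(x)+\frac\Lambda2|x-Y_k|^2\Big]\Big).
\end{equation}
Under a log-Sobolev inequality with constant $\alpha$, each iteration multiplies the entropy relative to $\mu$ by at most $(1+\alpha/\Lambda)^{-2}$~\cite[Theorem~3]{CCSW}. By Pinsker's inequality,
\[
N'=\Big\lceil C\frac{K+\alpha}\alpha\log\Big(2+\frac{E_0}\varepsilon\Big)\Big\rceil
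\]
exact iterations give a total variation error of at most $\varepsilon/2$.

The functions in square brackets in~\eqref{rgo} are $(K+\alpha)$-strongly convex, and their gradients are $(L+\Lambda)$-Lipschitz. So Assumption~\ref{A1} holds for them, with a condition number of at most $2+L/(K+\alpha)$. We sample from~\eqref{rgo} by Theorem~\ref{main}, with accuracy $\varepsilon/(4N')$ and initial point $Y_k$. At that point, the gradient of the potential in~\eqref{rgo} is $\na U(Y_k)$.

It remains to control this gradient, which enters the cost logarithmically. Along the exact chain, the entropy stays below $E_0$. By Talagrand's inequality, which follows from the log-Sobolev inequality~\cite{OV}, the law of $X_k$ is within $\sqrt{2E_0/\alpha}$ of $\mu$ in Wasserstein $2$-distance. Moreover $\mu(|\na U|^2)=\mu(\Delta U)\le Ld$. Therefore
\[
\big(\E|\na U(Y_k)|^2\big)^{1/2}\le G:=\sqrt{Ld}+L\sqrt{2E_0/\alpha}+L\sqrt{d/\Lambda}.
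\]
We stop the algorithm, returning an arbitrary point, if $|\na U(Y_k)|>G\sqrt{4N'/\varepsilon}$. This test costs $n$ evaluations, and along the exact chain it is triggered with probability at most $\varepsilon/(4N')$ per iteration.

Coupling the implemented chain with the exact one, iteration by iteration, shows that the total error is at most $\varepsilon/2+\varepsilon/4+\varepsilon/4$. The expected cost is $N'$ times the bound of Theorem~\ref{main}, which gives the claim.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AZ} Z.~Allen-Zhu. Katyusha: the first direct acceleration of stochastic gradient methods. \emph{J. Mach. Learn. Res.} 18, 2018.

\bibitem{BFR} J.~Bierkens, P.~Fearnhead and G.~Roberts. The Zig-Zag process and super-efficient sampling for Bayesian analysis of big data. \emph{Ann. Statist.} 47, 2019.

\bibitem{BVD} A.~Bouchard-C\^ot\'e, S.~Vollmer and A.~Doucet. The bouncy particle sampler: a nonreversible rejection-free Markov chain Monte Carlo method. \emph{J. Amer. Statist. Assoc.} 113, 2018.

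\bibitem{BRa} N.~Bou-Rabee. Provable non-acceleration of standard Strang splittings of kinetic Langevin dynamics. arXiv:2608.25279, 2026.

\bibitem{BRb} N.~Bou-Rabee. Persistence pays: square-root condition-number dependence for Metropolis-adjusted kinetic Langevin Monte Carlo with a non-reversibly updated accept/reject uniform. arXiv:2610.35781, 2026.

\bibitem{Caf} L.~Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.} 214, 2000.

\bibitem{CLW} Y.~Cao, J.~Lu and L.~Wang. On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics. \emph{Arch. Ration. Mech. Anal.} 247, 2023.

\bibitem{CM} M.~Chak and P.~Monmarch\'e. Reflection coupling for unadjusted generalized Hamiltonian Monte Carlo in the nonconvex stochastic gradient case. arXiv preprint, 2023.

\bibitem{CFMBJ} N.~Chatterji, N.~Flammarion, Y.-A.~Ma, P.~Bartlett and M.~Jordan. On the theory of variance reduction for stochastic gradient Monte Carlo. \emph{ICML}, 2018.

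\bibitem{CCDR} F.~Chen, S.~Chewi, C.~Daskalakis and A.~Rakhlin. High-accuracy log-concave sampling with stochastic queries. arXiv:2602.14342, 2026.

\bibitem{CCLZa} F.~Chen, S.~Chewi, J.~Lu and M.~S.~Zhang. Accelerated high-accuracy sampling from a warm start via the proximal bouncy particle sampler. arXiv:2609.06905, 2026.

\bibitem{CCLZb} F.~Chen, S.~Chewi, J.~Lu and M.~S.~Zhang. Smoothed Picard Hamiltonian Monte Carlo. arXiv:2609.06906, 2026.

\bibitem{CCRZ} F.~Chen, S.~Chewi, A.~Rakhlin and M.~S.~Zhang. Exact simulation of diffusions and improved algorithms for log-concave sampling. arXiv:2608.05022, 2026.

\bibitem{CCSW} Y.~Chen, S.~Chewi, A.~Salim and A.~Wibisono. Improved analysis for a proximal algorithm for sampling. \emph{COLT}, 2022.

\bibitem{CFJ} M.~Colombo, A.~Figalli and Y.~Jhaveri. Lipschitz changes of variables between perturbations of log-concave measures. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 17, 2017.

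\bibitem{EL} A.~Eberle and F.~L\"orler. Non-reversible lifts of reversible diffusion processes and relaxation times. \emph{Probab. Theory Related Fields}, 2024.

\bibitem{HHH} Z.~Hu, F.~Huang and H.~Huang. Optimal underdamped Langevin MCMC method. \emph{NeurIPS}, 2021.

\bibitem{JZ} R.~Johnson and T.~Zhang. Accelerating stochastic gradient descent using predictive variance reduction. \emph{NeurIPS}, 2013.

\bibitem{LLZ} G.~Lan, Z.~Li and Y.~Zhou. A unified variance-reduced accelerated gradient method for convex optimization. \emph{NeurIPS}, 2019.

\bibitem{LY} G.~Lan and Y.~Yang. Accelerated stochastic algorithms for nonconvex finite-sum and multiblock optimization. \emph{SIAM J. Optim.} 29, 2019.

\bibitem{LST} Y.~T.~Lee, R.~Shen and K.~Tian. Structured logconcave sampling with a restricted Gaussian oracle. \emph{COLT}, 2021.

\bibitem{LiLu} B.~Li and J.~Lu. Space-time log-Sobolev inequality and hypocoercive hypercontractivity for underdamped Langevin dynamics. Preprint, 2026.

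\bibitem{Lu} J.~Lu. A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics. arXiv:2605.01933, 2026.

\bibitem{LL} J.~Lu and Y.~Luo. Windowed thinning and query complexity for the bouncy particle and Zigzag samplers. Preprint, 2026.

\bibitem{MCJFJ} Y.-A.~Ma, Y.~Chen, C.~Jin, N.~Flammarion and M.~Jordan. Sampling can be faster than optimization. \emph{Proc. Natl. Acad. Sci. USA} 116, 2019.

\bibitem{McC} R.~McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128, 1997.

\bibitem{MSWW} S.~Mitra, V.~Srinivasan, X.~Wang and A.~Wibisono. Accelerated mixing time of randomized Hamiltonian Monte Carlo. arXiv:2607.12902, 2026.

\bibitem{MRZ} P.~Monmarch\'e, M.~Rousset and P.-A.~Zitt. Exact targeting of Gibbs distributions using velocity-jump processes. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 11, 2023.

\bibitem{MW} P.~Monmarch\'e and L.~Wang. On the entropic convergence for piecewise deterministic samplers: speedup and obstruction. arXiv:2606.26086, 2026.

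\bibitem{OpenAI} OpenAI. Subpolynomial query complexity for well-conditioned log-concave sampling. Preprint, github.com/openai/math, 2026.

\bibitem{OV} F.~Otto and C.~Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173, 2000.

\bibitem{PW} D.~Paulin and P.~A.~Whalley. Theoretical guarantees for stochastic gradient sampling methods via Gaussian convolution inequalities. arXiv:2604.24632, 2026.

\bibitem{WS} B.~Woodworth and N.~Srebro. Tight complexity bounds for optimizing composite objectives. \emph{NeurIPS}, 2016.

\bibitem{ZXG} D.~Zou, P.~Xu and Q.~Gu. Stochastic variance-reduced Hamilton Monte Carlo methods. \emph{ICML}, 2018.

\end{thebibliography}

\end{document}
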